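# Group actions on Jacobians: the integral representation and an optimal bound for the factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas proved that the geometric signature of a finite group action on a Riemann surface $S$ is equivalent to the representation on $H_1(S,\mathbb Q)$, and computed the dimensions of the factors in the group algebra decomposition of $JS$. We extend the first result to the Tate modules $H_1(S,\mathbb Z_p)$, for all groups and all primes. One further invariant is needed: the kernel of a lifting invariant. We also prove that if all factors have dimension at most $d$, then the genus is bounded in terms of $d$. For large $d$ the exact maximum is $1+d\,6^{2d+2}$.

## 1. Introduction

Let a finite group $G$ act faithfully on a compact Riemann surface $S$ of genus $g$, and put $H=H_1(S,\mathbb Z)$. The action corresponds to an epimorphism
$$\theta:\ \Gamma=\Big\langle \alpha_i,\beta_i,\delta_j\ \Big|\ \delta_j^{m_j},\ \prod_{i=1}^{\gamma}[\alpha_i,\beta_i]\prod_{j=1}^t\delta_j\Big\rangle\longrightarrow G$$
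with kernel $\pi=\pi_1(S)$. Write $a_i,b_i,c_j$ for the images of the generators, and put $G_j=\langle c_j\rangle$. The *geometric signature* consists of $\gamma$ and the unordered list of conjugacy classes of the $G_j$.

### 1.1. Known results

The group algebra decomposition [LR] is an isogeny $JS\sim\prod_W B_W^{r_W}$, indexed by the irreducible rational representations $W$ of $G$. Building on Chevalley–Weil and Ksir, Rojas [Ro, Theorems 5.10, 5.12, 5.15] proved that the geometric signature and the representation $H_{\mathbb Q}$ determine each other. An irreducible character $\chi$, afforded by $V_\chi$, occurs in $H_{\mathbb C}$ with multiplicity
$$n(\chi)=2\langle\chi,1\rangle+(2\gamma-2)\chi(1)+\sum_{j=1}^t\big(\chi(1)-\dim V_\chi^{G_j}\big).\tag{1}$$
If $\chi$ belongs to $W$ and has Schur index $s_\chi$, then
$$2\dim B_W=\dim_{\mathbb Q}\operatorname{Hom}_G(W,H_{\mathbb Q})=s_\chi\,[\mathbb Q(\chi):\mathbb Q]\,n(\chi).\tag{2}$$

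These results leave two questions open.

**The lattice.** The formulas say nothing about the induced polarizations or the kernel of the isogeny, which depend on the lattice $H$. Symonds [Sy] described $H$, with its intersection form, for groups of odd prime order. Polarizations and kernels have been computed case by case from a generating vector [LRo, Ji]. For large $\gamma$, the topological type of the action is classified by a homological invariant [CLP]. For related questions in characteristic $p$, with cyclic Sylow $p$-subgroups, see [GK, Ga]. I know of no integral version of Rojas's theorem for arbitrary $G$.

**The size of the factors.** Formula (2) requires the character table of $G$, and it does not show whether the factors must grow with $g$. Ekedahl and Serre [ES] asked whether curves with completely decomposable Jacobian have bounded genus. Their largest example has genus $1297$, and the present record, obtained by modular methods, is $1777$ [Au]. Paulhus and Rojas [PR] found actions with all $\dim B_W\le1$ in genera up to $433$, and suggested that suitable group actions might give unbounded genus. Dihedral actions are treated in [AR]. I know of no previous bound valid for all groups.

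### 1.2. The integral theorem

Put $G_0=1$ and define
$$X=\bigsqcup_{j=0}^tG/G_j,\qquad P=\mathbb Z[X],\qquad I=\ker(P\xrightarrow{\deg}\mathbb Z),\qquad E=\mathbb ZG^{2\gamma}\oplus\bigoplus_{j=1}^t\mathbb ZG(c_j-1).$$
Let $L$ be the kernel of a surjection $\mathbb ZG^{2\gamma+t}\to I$; one exists by §2.1. A subscript $p$ denotes $\otimes\,\mathbb Z_p$, so $H_p$ is the Tate module of $JS$. By Schanuel's lemma and the Krull–Schmidt theorem, $L_p$ depends only on the geometric signature, as does $E$.

Let $\Sigma\subset G$ be the union of all conjugates of the $G_j$, and let $T=\mathbb Q/\mathbb Z$. A *marked extension* is a central extension $1\to T\to\tilde G\to G\to1$ together with a section $\sigma:\Sigma\to\tilde G$ that commutes with conjugation and is a homomorphism on each $G_j$. Under Baer sum, the isomorphism classes form a finite abelian group $\mathcal C$, which depends only on $G$ and $\Sigma$. The *lifting invariant* of the action is the homomorphism
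$$\ell_S:\mathcal C\to T,\qquad \ell_S(\tilde G,\sigma)=\prod_i[\tilde a_i,\tilde b_i]\prod_j\sigma(c_j),$$
where $\tilde a_i,\tilde b_i$ are arbitrary lifts. It is a variant of the invariant of Fried and Serre [Se2]. Let $\ell_{S,p}$ be its restriction to $\mathcal C_p$.

Finally, let $u_S\in H^2(G,H)$ be the class of the extension $1\to H\to\Gamma/[\pi,\pi]\to G\to1$.

**Theorem A.** *Let $G$ act on $S$ and on $S'$, and let $p$ be any prime.*

1. *There is a $\mathbb Z_pG$-isomorphism $H_1(S,\mathbb Z_p)\to H_1(S',\mathbb Z_p)$ carrying $u_S$ to $u_{S'}$ if and only if the two actions have the same geometric signature and $\ker\ell_{S,p}=\ker\ell_{S',p}$.*
2. *There is an isomorphism*
$$H_p\oplus E_p\cong L_p\oplus L_p^*\tag{3}$$
*if and only if $\ell_{S,p}=0$. This always holds when the Sylow $p$-subgroups of $G$ are cyclic.*
3. *The module $H_p$ alone determines the geometric signature and the isomorphism type of $\ker\ell_{S,p}$. Hence the condition on $u_S$ can be omitted from part 1 when $\mathcal C_p$ is cyclic.*

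For $p\nmid|G|$, part 1 is Rojas's equivalence and (3) is formula (1). For any $p$, when (3) holds it gives the multiplicity of every indecomposable lattice in $H_p$.

**Corollary.** *The geometric signature and $\ker\ell_S$ determine:*

- *the $G$-module $JS[n]$, for every $n$;*
- *the type of the polarization induced on the subvariety $A_e\subset JS$ attached to any idempotent $e\in\mathbb QG$;*
- *the isomorphism type of the kernel of $\prod A_{e_i}\to JS$, for any decomposition $1=\sum e_i$ into orthogonal idempotents.*

The additional invariant is necessary, even for $\gamma=0$. Take $p$ odd, $G=\langle x,y\rangle\cong(\mathbb Z/p)^2$ and $z=(xy)^{-1}$. The generating vectors
$$(x,x^{-1},y,y^{-1},z,z^{-1})\quad\text{and}\quad(x,x,y,y,z,z)$$
have the same geometric signature. The first has $\ell_S=0$. For the second, take $\tilde G=T\times G$ with $\sigma(x)=(1/p,x)$, $\sigma(y)=(0,y)$ and $\sigma(z)=(0,z)$. The invariant is then $2/p\ne0$. By part 2, the two Tate modules are not isomorphic.

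### 1.3. The optimal bound

Let $g_{\max}(d)$ be the supremum of $g$ over all pairs $(S,G)$ such that $\dim B_W\le d$ for every $W$.

**Theorem B.** *For every $d\ge1$,*
$$1+d\,6^{2d+2}\le g_{\max}(d)<\infty .$$
*There is an absolute constant $d_0$ such that for all $d\ge d_0$,*
$$g_{\max}(d)=1+d\,6^{2d+2}.$$
*For these $d$, every extremal $S$ is the maximal unramified abelian cover of exponent $6$ of a hyperelliptic curve of genus $d+1$.*

Thus every action in genus $g\ge2$ has a factor of dimension at least $\log_{36}g-\log_{36}\log g-O(1)$, and this is best possible. In particular, the group algebra decomposition splits $JS$ into elliptic curves in only finitely many genera.

For $d=1$ the formula gives the Ekedahl–Serre number $1297$, and our lower bound extends their construction. I have not computed $d_0$ and do not claim that $g_{\max}(1)=1297$. The theorem does not settle the Ekedahl–Serre question. Nor does it cover quotients of $S$ for which only the factors occurring in the quotient are assumed small.

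**Sources of ideas.** Describing a module by a homology class and a cone in the stable category goes back, in other settings, to Hambleton–Kreck [HK] and Jannsen [Ja]. Lemma 3 is a quantitative variant of a theorem of P. M. Neumann [Ne], and its first step is dependent random choice. The subspace estimate in Step 5 of §3.3 is an observation of Odlyzko.

## 2. Proof of Theorem A

### 2.1. A presentation of $H$

Give $S/G$ the standard cell structure associated with the presentation of $\Gamma$. Its vertices are an unbranched base point and the $t$ branch values. Its edges are $2\gamma$ loops at the base point and $t$ arcs from the base point to the branch values. It has one face.

Lift this structure to $S$. The vertex set is $X$, and $G$ permutes edges and faces freely. The cellular boundary is a surjection $\mathbb ZG^{2\gamma+t}\to I$.

Let $(C^\bullet,\mathrm d)$ be the cellular cochain complex. Let $M\subset C^1$ be the module of cocycles, and put $J=C^0/\mathbb Z\cong I^*$. Identifying $H^1(S,\mathbb Z)$ with $H$ by Poincaré duality, we obtain exact sequences of lattices
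$$0\to J\xrightarrow{\,s\,}M\to H\to0,\tag{4}$$
$$0\to M\to\mathbb ZG^{2\gamma+t}\to\mathbb ZG\to\mathbb Z\to0.\tag{5}$$
They show that $H\oplus E$ and $L\oplus L^*$ have the same character.

For a $G$-module $A$ and $i>0$, put
$$\operatorname{Sh}^i(A)=\ker\Big(H^i(G,A)\to\prod_jH^i(G_j,A)\Big).$$

**Lemma 1.** *There is an isomorphism $\mathcal C\cong\operatorname{Sh}^2(J)$ depending only on the $G$-set $X$. Under it, $\ell_S=\pm\kappa\circ s_*$ for an injective homomorphism $\kappa:H^2(G,M)\to T$. If the Sylow $p$-subgroups of $G$ are cyclic, then $\mathcal C_p=0$.*

*Proof.* We have $H^2(G,J)=H^1(G,T^X/T)$. A cocycle $f:G\to T^X/T$ is the same as a splitting of $(T^X/T)\rtimes G\to G$. Pulling back $T^X\rtimes G$ gives a central extension $\tilde G$ acting on $\tilde X=X\times T$, with $T$ acting by translations. Cohomology classes correspond to isomorphism classes of such pairs $(\tilde G,\tilde X)$ over $(G,X)$.

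The stabilizer of a point above $x\in X$ is the image of a homomorphic section $\sigma_x:G_x\to\tilde G$. The family $(\sigma_x)$ is equivariant under conjugation. Conversely, such a family determines $\tilde X$ as a union of coset spaces. So $H^2(G,J)$ classifies pairs $(\tilde G,(\sigma_x))$, and addition is Baer sum.

The same description applies to any subgroup $K\le G$. A class therefore restricts to zero on $K$ exactly when some homomorphic section $K\to\tilde G$ agrees with each $\sigma_x$ on $K\cap G_x$. For $K=G_y$ that section must be $\sigma_y$. Hence a class lies in $\operatorname{Sh}^2(J)$ exactly when the $\sigma_x$ glue to a map on $\Sigma$. This proves the first assertion.

Suppose that $K$ is a cyclic Sylow $p$-subgroup. Then $K\cap\Sigma$ is the largest of the subgroups $K\cap G_x$. The preimage of $K$ in $\tilde G$ is abelian and $T$ is divisible, so $\sigma|_{K\cap\Sigma}$ extends to a homomorphic section over $K$. Restriction to $K$ is injective on $p$-primary cohomology, so $\mathcal C_p=0$.

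To define $\kappa$, tensor (5) with $T$. Since $C^1$ is free,
$$H^2(G,M)=H^1(G,M\otimes T)=\big(\mathrm d(C^1\otimes T)\big)^G\big/\,\mathrm d\big((C^1\otimes T)^G\big).$$
The denominator is zero, because the face of $S/G$ has zero cellular boundary. An invariant $2$-cochain takes the same value on all faces of $S$. Taking this value defines the injection $\kappa$.

Let $f$ represent $(\tilde G,\sigma)$, and choose $b\in C^1\otimes T$ with $\mathrm df(h)=hb-b$ for all $h\in G$. Then $\kappa(s_*[f])$ is the value of $\mathrm db$ on a face. For each edge $e$ from $x$ to $y$ and each $\tau\in T$, join $(x,\tau)$ to $(y,\tau-b(e))$. This defines a $T$-covering of the $1$-skeleton $S^{(1)}$. The equation for $b$ says that $\tilde G$ acts on this covering. Its holonomy around a face is $-\kappa(s_*[f])$.

The universal cover of $S^{(1)}$ is the Bass–Serre tree of $\Phi=\langle\alpha_i,\beta_i,\delta_j\mid\delta_j^{m_j}\rangle$. A lift of this tree to the $T$-covering is equivariant for a homomorphism $\tilde\theta:\Phi\to\tilde G$ lifting $\theta$. Since $\delta_j$ fixes a vertex, $\tilde\theta(\delta_j)=\sigma(c_j)$. The boundary of a face represents $\prod[\alpha_i,\beta_i]\prod\delta_j$. Its holonomy is therefore $\ell_S(\tilde G,\sigma)$, up to a sign fixed by orientation conventions. ∎

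### 2.2. The stable category

From now on all lattices are tensored with $R=\mathbb Z_p$, and we omit the subscript $p$ on lattices. We work in the triangulated category of $RG$-lattices modulo maps that factor through projectives. Write $[A,B]$ for its morphisms, $\simeq$ for isomorphism in it, and $\Omega$ for the syzygy functor.

Call a stable map *locally zero* if its restriction to every $G_j$ is zero. Call it *induced* if it is a sum of transfers from the $G_j$. We use four standard facts.

**(S1)** $[\Omega^2R,A]=H^2(G,A)$, $\ [\Omega^iR,\Omega^iR]=R/|G|R$, and $\Omega^iR\otimes A\simeq\Omega^iA$.

**(S2)** A stable isomorphism between lattices with the same character is represented by an isomorphism. Indeed, it gives an isomorphism between the parts without projective summands, and projective lattices are determined by their characters [Se1, §16.1].

**(S3)** The identity of $A\otimes P$ is induced. The induced maps into $A$ are exactly those that factor through $\varepsilon=1\otimes\deg:A\otimes P\to A$. The composite of an induced map and a locally zero map, in either order, is zero. These statements follow from Frobenius reciprocity and the projection formula.

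**(S4)** Composition $[J,\Omega^2R]\times H^2(G,J)\to R/|G|R$ is a perfect pairing, and transfer is adjoint to restriction. This is Tate duality for lattices [Br, VI.7]. Consequently, a map $J\to\Omega^2R$ is induced if and only if it annihilates $\operatorname{Sh}^2(J)$.

The definitions give $E\simeq\Omega P$, $L\simeq\Omega I$ and $L^*\simeq\Omega^{-1}J$. By (5), $M\simeq\Omega^2R$. We now normalize this last isomorphism.

Lefschetz duality identifies $M=H^1(S,X)\to H$ with the natural map $H_1(S\setminus X)\to H_1(S)$. The free group $\pi_1((S\setminus X)/G)$ gives an extension class $u^\circ\in H^2(G,M)$, whose image in $H^2(G,H)$ is $u_S$. By freeness, every class in $H^2(G,M)$ is the image of $u^\circ$ under an endomorphism of $M$. By (S1), $u^\circ$ therefore generates $[\Omega^2R,M]$, and so is a stable isomorphism. Using it to identify $M$ with $\Omega^2R$, we turn (4) into a triangle
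$$J\xrightarrow{\,s\,}\Omega^2R\xrightarrow{\,u_S\,}H\to\Omega^{-1}J.\tag{6}$$

**Lemma 2.** *There is a distinguished triangle beginning*
$$J\oplus(\Omega^2R\otimes P)\xrightarrow{(s,\varepsilon)}\Omega^2R\xrightarrow{(u_S,0)}H\oplus E .$$

*Proof.* The class $u_S$ is locally zero, because $G_j$ lifts to $\langle\delta_j\rangle\subset\Gamma$. So $u_S\varepsilon=0$ by (S3), and (6) gives $\varepsilon=sr$ for some $r$. Hence $(s,\varepsilon)$ differs from $(s,0)$ by an automorphism of the source. The cone of $(s,0)$ is $H\oplus\Omega^{-1}(\Omega^2R\otimes P)\simeq H\oplus E$, and the map into it is $(u_S,0)$. ∎

### 2.3. Part 1

Suppose that the signatures agree and that $\ker\ell_{S,p}=\ker\ell_{S',p}$. Identify the two $G$-sets $X$. By Lemma 1, the homomorphisms $s_*,s'_*:\operatorname{Sh}^2(J)\to R/|G|R$ have the same kernel. Hence $s'_*=as_*$ for some $a\in R^\times$. By (S4) and (S3),
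$$s'=as+\varepsilon f$$
for some $f$. Thus $(s',\varepsilon)$ and $(s,\varepsilon)$ differ by an automorphism of their common source. Lemma 2 and (S2) give an isomorphism $H\oplus E\to H'\oplus E$ carrying $(u_S,0)$ to $(u_{S'},0)$.

To cancel $E$, consider triples $(V,A,\eta)$, where $V$ is a free $R$-module of finite rank, $A$ is an $RG$-lattice, and $\eta:V\to H^2(G,A)$ is linear. They form an additive category in which idempotents split and endomorphism rings are finite over $R$. So the Krull–Schmidt theorem holds in it. Cancelling $(0,E,0)$ gives $(R,H,u_S)\cong(R,H',u_{S'})$. After scaling by a unit, this is the required isomorphism.

Conversely, suppose that $(H,u_S)\cong(H',u_{S'})$. The characters agree, so the signatures agree by Rojas's theorem. Comparing the two triangles (6) gives a stable automorphism $\phi$ of $J$ with $s=s'\phi$.

We claim that $\phi$ acts on $\operatorname{Sh}^2(J)$ as a scalar. The sequence $0\to R\to P\xrightarrow{q}J\to0$ splits over each $G_j$, because $G_j$ fixes a point of $X$. So its connecting map $\partial:J\to\Omega^{-1}R$ is locally zero, and $\partial\phi q=0$ by (S3). By (S1), it follows that $\partial\phi=a\partial$ for some $a\in R$. Then $\phi-a$ factors through $P$, so it is induced and annihilates $\operatorname{Sh}^2(J)$. This proves the claim.

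Therefore $s_*=as'_*$ on $\operatorname{Sh}^2(J)$, and $\ker\ell_{S',p}\subset\ker\ell_{S,p}$. By symmetry the kernels are equal.

### 2.4. Parts 3 and 2

For every subgroup $K\le G$ we have $H^1(K,M)=\hat H^{-1}(K,R)=0$. So (4) gives an exact sequence
$$0\to H^1(K,H)\to H^2(K,J)\xrightarrow{s_*}H^2(K,M).$$
Applying this to $G$ and to the $G_j$, and using Lemma 1, we get
$$\operatorname{Sh}^1(H)\cong\ker\ell_{S,p}.\tag{7}$$
Together with Rojas's theorem this proves part 3, since a subgroup of a cyclic group is determined by its order.

If $\ell_{S,p}=0$, then $s$ factors through $\varepsilon$ by (S4) and (S3). So $(s,\varepsilon)$ and $(0,\varepsilon)$ have isomorphic cones, and Lemma 2 gives
$$H\oplus E\simeq\Omega^{-1}J\oplus\Omega^{-1}(\Omega^2R\otimes I)\simeq L^*\oplus L.$$
Now (S2) gives (3).

Conversely, assume (3). We have $\operatorname{Sh}^1(E)=0$ by (S3), and $\operatorname{Sh}^1(L^*)\cong\operatorname{Sh}^2(J)\cong\mathcal C_p$. By (7), $|\ker\ell_{S,p}|\ge|\mathcal C_p|$, so $\ell_{S,p}=0$. The assertion about cyclic Sylow subgroups follows from Lemma 1. ∎

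### 2.5. Proof of the Corollary

Return to integer coefficients. By part 1, the data determine every $H_p$, and hence $JS[n]\cong H/nH$.

The lattice of $A_e$ is $H(e)=H\cap eH_{\mathbb Q}$. The kernel of $\prod A_{e_i}\to JS$ is $H/\bigoplus H(e_i)$.

Let $e\mapsto e^*$ be the anti-involution of $\mathbb QG$ induced by inversion in $G$. The orthogonal complement of $H(e)$ for the intersection form is $H(1-e^*)$. The form is unimodular, so the kernel of the polarization of $A_e$ is isomorphic to $H/(H(e)\oplus H(1-e^*))$. This group determines the type.

The $p$-parts of all these finite groups are computed from the module $H_p$. ∎

## 3. Proof of Theorem B

This section is independent of §2, and we reuse its letters. A prime on a group denotes the derived subgroup, and $\varphi$ is Euler's function.

### 3.1. The lower bound

Let $h=d+1$, and let $C$ be the genus $h$ curve $y^2=x^{2h+2}-1$. Let $\iota$ be its hyperelliptic involution, and put $\tau(x,y)=(-x,y)$. Let $S\to C$ be the unramified cover with group $A=H_1(C,\mathbb Z/6)$. Its genus is $1+d\,6^{2d+2}$.

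Let $G$ be the group of all lifts to $S$ of elements of $\langle\iota,\tau\rangle$. Since $\iota$ has a fixed point, the lifts of $\langle\iota\rangle$ form a subgroup $F=A\rtimes\{\pm1\}$.

If $A$ acts trivially on $W$, then $B_W$ is a factor of $JC$ for the group $\langle\iota,\tau\rangle$. Its dimension is $0$, $\lfloor h/2\rfloor$ or $\lceil h/2\rceil$, hence at most $d$.

Otherwise, $W|_F$ contains an irreducible rational summand $W_0$ of some $\operatorname{Ind}_A^F\lambda$ with $\lambda\ne1$. This induced representation is defined over $\mathbb Q$, because it factors through a dihedral group of order $4$, $6$ or $12$. Since $W_0$ generates $W$, formulas (1) and (2) give
$$2\dim B_W\le\dim\operatorname{Hom}_F(W_0,H_{\mathbb Q})\le\langle\lambda,H_{\mathbb C}\rangle_A=2h-2=2d.$$

### 3.2. A lemma on finite groups

We use the theorem of Neumann and Vaughan-Lee [NV]: if every conjugacy class of a finite group $W$ has at most $n$ elements, then $\log|W'|=O(\log^2n)$, with an absolute constant. Let $k(G)$ be the number of conjugacy classes of $G$.

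**Lemma 3.** *Suppose that $k(G)/|G|\ge4/K$. Then $G$ has a normal subgroup $N$ such that*
$$|G:N|\le K,\qquad\log|N'|=O(\log^5K),\qquad\big|[N/N',x]\big|>K^{10}\quad\text{for all }x\in G\setminus N.$$

*Proof.* **(a)** *There is a subgroup $V$ of index at most $K$ whose elements all have at most $K^2$ conjugates in $G$.*

Call an element bad if it has more than $K$ conjugates. For uniformly random $y\in G$, the mean of $|C_G(y)|$ is $k(G)\ge4|G|/K$. The mean of the number $b(y)$ of bad elements in $C_G(y)$ is at most $|G|/K$. So some $y$ satisfies $|C_G(y)|-2b(y)\ge2|G|/K$. Put $V=C_G(y)$. Fewer than half of its elements are bad, so each of its elements is a product of two that are not bad.

**(b)** *A finite group $V$ acting on at most $K$ points has a subgroup with the same orbits that is generated by $O(\log K)$ elements.*

Suppose that $V_0\le V$ has $q$ more orbits than $V$. At least $q$ of its orbits fill at most half of the $V$-orbit containing them. A random $v\in V$ fails to preserve any given such orbit with probability at least $1/2$. So some $v$ fails to preserve at least $q/2$ of them. Adjoining $v$ to $V_0$ lowers the number of orbits by at least $q/4$. Start from $V_0=1$ and iterate.

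**(c)** *Let $V$ have index at most $K$ in a finite group $F$, and let $W=\langle V,Z\rangle$ for a subset $Z\subset F$. If all elements of $V\cup Z$ have at most $K^{11}$ conjugates in $F$, then $\log|W'|=O(\log^4K)$.*

We may assume that $|Z|\le\log_2K$. Apply (b) to the action of $V$ on $F/V$ to get $V_0$, and put $W_0=\langle V_0,Z\rangle$. The orbits of $W_0$ are $V$-stable, hence $W$-stable. So $W=W_0V$. The centralizer of $W_0$ has index at most $K^{O(\log K)}$. Therefore every element of $W$ has at most $K^{O(\log K)}$ conjugates, and [NV] applies.

**(d)** Let $N_0$ be the normal closure of the subgroup in (a). By (c), $\log|N_0'|=O(\log^4K)$.

If some $x\notin N_i$ satisfies $|[N_i/N_i',x]|\le K^{10}$, let $N_{i+1}$ be generated by $N_i$ and the conjugates of $x$. In $G/N_i'$, the subgroup $N_i/N_i'$ is abelian of index at most $K$. So its elements have at most $K$ conjugates there, and $x$ has at most $K^{11}$. By (c), $\log|N_{i+1}':N_i'|=O(\log^4K)$.

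The process stops after at most $\log_2K$ steps, and its last term is the required $N$. ∎

### 3.3. The upper bound

Let $d$ be large and put $D=2d$. Suppose that all $\dim B_W\le d$ and that
$$2g-2\ge D\,6^{D+2}.\tag{8}$$
We show that equality holds and identify $S$. This proves the theorem, since finiteness for all $d$ follows from the monotonicity of $g_{\max}$. All error terms are uniform in $(S,G)$.

For a character $\psi$ of any subgroup, put $n(\psi)=\langle\psi,H_{\mathbb C}\rangle$. This number is unchanged by induction, and (1) applies to every subgroup. By (2),
$$[\mathbb Q(\chi):\mathbb Q]\,n(\chi)\le D\qquad\text{for all }\chi\in\operatorname{Irr}G.\tag{9}$$

**Step 1: first estimates.** Put $K=(84D)^2$. Hurwitz's bound, (9) and the Cauchy–Schwarz inequality give
$$\frac{|G|}{42}\le2g=\sum_\chi n(\chi)\chi(1)\le D\sqrt{k(G)|G|}\le D|G|.$$
Hence $k(G)/|G|\ge4/K$. By (8), also $|G|\ge6^{D}$.

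Next let $z\in G$ have order $m>1$. By (1) and Riemann–Hurwitz, each faithful linear character of $\langle z\rangle$ occurs in $H_{\mathbb C}$ at least $(2g-2)/m$ times. If $n(\chi)>0$ and $z$ has an eigenvalue of order $m$ on $V_\chi$, then $\chi(1)\ge\varphi(m)/D$ by (9). Therefore
$$\frac{\varphi(m)(2g-2)}m\le\sum_{\chi(1)\ge\varphi(m)/D}D\chi(1)\le\frac{D^2|G|}{\varphi(m)} .$$
So $\varphi(m)^2/m\le42D^2\le K$. Since $\varphi(m)\ge m^{3/4}$ for large $m$, every element of $G$ has order at most $K^2$.

**Step 2: twisting by linear characters.** Take $N$ from Lemma 3. Put $A=N/N'$ and $\bar G=G/N$, and let $\hat A$ be the character group of $A$. Then
$$\log|A|\ge D\log6-o(d).\tag{10}$$
For $1\ne x\in\bar G$, the endomorphism $\lambda\mapsto\lambda^x\lambda^{-1}$ of $\hat A$ has image of order greater than $K^{10}$.

Call $\psi\in\operatorname{Irr}N$ *regular* if its stabilizer in $\bar G$ is trivial. Then $\operatorname{Ind}_N^G\psi$ is irreducible, so $n(\psi)\le D$. For any $\psi\in\operatorname{Irr}N$, the induced character has at most $K$ constituents counted with multiplicity, so $n(\psi)\le KD$.

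Fix $\psi\in\operatorname{Irr}N$ and choose $\lambda\in\hat A$ uniformly. The group $\{\eta\in\hat A:\psi\eta=\psi\}$ has order at most $\psi(1)^2$, because its elements occur in $\psi\bar\psi$. If $x$ fixes $\psi\lambda$, then $\lambda^x\lambda^{-1}$ lies in one specified coset of this group. Summing over $x\ne1$ gives
$$\Pr(\psi\lambda\text{ is not regular})\le\psi(1)^2K^{-9}.\tag{11}$$

Let $h$ be the genus of $S/N$, and let $z_1,\dots,z_r\in N$ be the local monodromies of $S\to S/N$. Let $o_j$ be the order of $z_j$ in $A$, and put
$$\nu=2h-2+\sum_j(1-1/o_j).$$
By Riemann–Hurwitz, $2g(S/N')-2=\nu|A|$.

The value $\lambda(z_j)$ is uniformly distributed on the $o_j$-th roots of unity. So the fixed space of $z_j$ in $\psi\lambda$ has mean dimension at most $\psi(1)/o_j$. By (1), the mean of $n(\psi\lambda)$ is at least $\psi(1)\nu$. Together with (11), this gives
$$\psi(1)\nu\le\min\big\{KD,\ D+D\psi(1)^2K^{-8}\big\}.\tag{12}$$

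**Step 3: $A$ has exponent $6$.** Let $m$ be the exponent of $A$. By Step 1, $m\le K^2$. The characters of order $m$ have density at least $\varphi(m)/m\ge K^{-2}$ in $\hat A$.

Having order $m$ means that each primary component avoids a certain proper subgroup. Any two subgroups $Z,B$ of a finite abelian group satisfy $\Pr(Z\cap B)\ge\Pr(Z)\Pr(B)$. So conditioning on order $m$ does not increase the probability that $\lambda(z_j)=1$. The conditional mean of $n(\lambda)$ is therefore at least $\nu$.

Since $n(\lambda)\le KD$ and $\nu\ge-2$, a proportion at least $1/(KD+3)$ of the characters of order $m$ satisfy $n(\lambda)\ge\nu-1$. By (11), the set
$$\mathcal S=\{\lambda\in\hat A:\ \lambda\text{ is regular of order }m,\ n(\lambda)\ge\nu-1\}$$
has density at least $K^{-4}$.

For $\lambda\in\mathcal S$, let $U\le\bar G$ be the stabilizer of $\langle\lambda\rangle$. Define $\omega:U\to(\mathbb Z/m)^\times$ by $\lambda^x=\lambda^{\omega(x)}$. By regularity, $\omega$ is injective. The field of $\operatorname{Ind}_N^G\lambda$ has degree $\varphi(m)/|U|$, so (9) gives
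$$\frac{\nu}{|U|}\le\frac{D}{\varphi(m)}+1.\tag{13}$$

The graph of $\omega$ is generated by at most $\log_2K$ elements, so there are at most $K^{3\log_2K}$ possible pairs $(U,\omega)$. Fix the pair that occurs most often. Then the subgroup
$$\Lambda=\{\lambda\in\hat A:\lambda^x=\lambda^{\omega(x)}\text{ for all }x\in U\}$$
satisfies $\log|\Lambda|\ge D\log6-o(d)$.

We now bound $|\Lambda|$ from above. The preimage $F$ of $U$ in $G/N'$ acts on $S/N'$, say with quotient genus $\gamma_1$ and $t_1$ branch values. Riemann–Hurwitz gives $\nu/|U|\ge2\gamma_1-2+t_1/2$. By (13), $F$ is generated by
$$2\gamma_1+t_1\le2D/\varphi(m)+6$$
elements.

Pass to $F/\Lambda^\perp$. The group $U$ acts by scalars on its normal subgroup $A_1=A/\Lambda^\perp$, so every subgroup of $A_1$ is normal. Write the abelian group $U$ as a product of $k\le\log_2K$ cyclic groups, and let $F_1$ be generated by lifts of their generators. Then $F_1\cap A_1$ is normally generated, and hence generated, by the values of the at most $k^2$ power and commutator relators of $U$.

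Write each generator of $F/\Lambda^\perp$ as $f_ia_i$ with $f_i\in F_1$ and $a_i\in A_1$. Then $A_1$ is generated by the $a_i$ and $F_1\cap A_1$. Since $|A_1|=|\Lambda|$, we obtain
$$D\log6-o(d)\le\log|\Lambda|\le\frac{2D\log m}{\varphi(m)}+O(\log^3K).$$
For every $m\ne6$ we have $m\le2^{\varphi(m)}$: check $m<16$ directly, and use $\varphi(m)\ge\sqrt m$ for $m\ge16$. If $m\neq6$, the right side is thus at most $D\log4+o(d)$, which is impossible for large $d$. Hence $m=6$.

**Step 4: $N$ is abelian.** The group $A$ is generated by the $z_j$ and $2h$ further elements. For every $o$ dividing $6$ we have $\log o\le\frac65(1-1/o)\log6$. Hence $\log|A|\le\frac65(\nu+2)\log6$, and (10) gives $\nu\ge3D/4$.

Let $\psi\in\operatorname{Irr}N$. The first bound in (12) gives $\psi(1)\le2K$. The second then gives $\psi(1)\le\frac43(1+4K^{-6})<2$. So $N=A$, and (12) yields
$$2g-2=\nu|A|,\qquad\nu\le D(1+K^{-8}).\tag{14}$$

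**Step 5: $S\to S/A$ is unramified.** Suppose that $r>0$, and write $A=A_2\times A_3$. For $q=2,3$, choose a set $I_q$ of indices such that the $q$-parts of the $z_j$ with $j\in I_q$ form a basis for the span of the $q$-parts of all the $z_j$. Put $a=|I_2|$ and $b=|I_3|$. Then $(a,b)\ne(0,0)$ and
$$|A|\le6^{2h}2^a3^b .$$

Extend the chosen basis for $q=3$ to a basis of $A_3$. Choose $\lambda=\lambda_2\lambda_3$ at random, with $\lambda_2$ uniform in $\hat A_2$, and with $\lambda_3$ taking independent uniform *nontrivial* values on this basis.

A subgroup of $\hat A$ of index $2^i3^k$ has probability at most $2^{-i-k}$. Indeed, on a subspace of codimension $k$, some $k$ coordinates are determined by the others. This probability is at most the inverse square root of the index. Hence $\lambda$ is regular with probability at least $1-K^{-4}$.

Let $w$ be the number of $j$ with $\lambda(z_j)\ne1$. We always have $w\ge b$. We claim that $2^a3^b\le\frac2{\sqrt6}\,6^w$ with probability at least $1/2$.

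- If $a<b$, this always holds.
- If $a>b$, then with probability at least $1/2$ the character $\lambda_2$ is nontrivial on at least half of the $z_j$ with $j\in I_2\setminus I_3$. In that case $w\ge b+(a-b)/2$, which suffices.
- If $a=b>0$, the relation $\prod z_j=1$ gives some $j\notin I_3$ for which $z_j$ has nontrivial $3$-part. With probability at least $1/2$ we have $\lambda_3(z_j)\ne1$, and then $w\ge b+1$.

So some regular $\lambda$ satisfies the claimed inequality. For this $\lambda$ we have $2h-2+w\le n(\lambda)\le D$. Hence $|A|\le\frac2{\sqrt6}\,6^{D+2}$, which with (14) contradicts (8).

Thus $r=0$. Now $\nu=2h-2$ is an integer, so $2h-2\le D$ by (14). Also $A$ is a quotient of $H_1(S/A,\mathbb Z/6)$. Therefore
$$2g-2\le(2h-2)\,6^{2h}\le D\,6^{D+2}.$$
By (8), equality holds throughout. So $h=d+1$ and $A=H_1(S/A,\mathbb Z/6)$.

**Step 6: $S/A$ is hyperelliptic.** Every regular $\lambda$ now has $n(\lambda)=D$. By (9), $\operatorname{Ind}_N^G\lambda$ is rational-valued. Hence $\lambda$ lies in one of the subgroups
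$$\Lambda_x=\{\lambda\in\hat A:\lambda^x=\lambda^{-1}\},\qquad x\in\bar G.$$
For $x\ne y$, the intersection $\Lambda_x\cap\Lambda_y$ is fixed pointwise by $xy^{-1}$, so it has index greater than $K^{10}$. Thus at most one $\Lambda_x$ has index at most $K^5$.

It follows that some $\Lambda_x$ has density at least $1-K^{-9}-K^{-4}>1/2$, and so equals $\hat A$. This $x$ acts as $-1$ on $H_1(S/A,\mathbb Z/3)$. By Minkowski's lemma, an integer matrix of finite order that is congruent to the identity modulo $3$ is the identity. So $x$ acts as $-1$ on $H_1(S/A,\mathbb Z)$, and is a hyperelliptic involution. ∎
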